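\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ot}{\otimes}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Rad}{\operatorname{Rad}}
\def\ul{\underline}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{proposition}[prop]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{remarks}[prop]{Remarks}

\begin{document}

\title[Free alternative algebras in characteristic two]{The radical of the free alternative algebra in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the radical of the free alternative algebra of countable rank over a field of characteristic $2$ is not nilpotent, and not even solvable. Hence the nilpotency theorem that Zel'manov and Shestakov proved in characteristic zero fails in characteristic $2$, although there are no exceptional prime alternative algebras in this characteristic. The proof rests on a three-dimensional simple algebra which is not alternative but satisfies every multilinear identity of alternative algebras. The same algebra is used to show that the free alternative ring has elements of additive order $2$, and that the rank of the $2$-torsion in its multilinear components grows at least exponentially with the degree.
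\end{abstract}

\maketitle

\section{Introduction}

Alternative algebras have two basic sources, the associative algebras and the octonions, and much of their structure theory says that little else can occur. By results of Kleinfeld and Zhevlakov, an alternative algebra with zero quasiregular radical is a subdirect product of associative algebras and Cayley--Dickson algebras. The radical of the free alternative algebra therefore measures the identities that these two sources share but that do not follow from the alternative laws. This radical is not zero, and Shestakov showed that it consists exactly of the nilpotent elements \cite{S1}. We refer to \cite{ZSSS} for the classical theory, and to \cite{Dot} and \cite{DZ} for more recent work on free alternative algebras.

This leads to the question whether the radical of the free alternative algebra is nilpotent. In finite rank and characteristic different from $2$ and $3$, a positive answer was given in \cite{S2}. In countable rank the answer depends on the characteristic. Pchelintsev \cite{P1} constructed prime alternative nil algebras of characteristic $3$, and their existence prevents the radical from being solvable in that case. He also found elements of additive order $3$ in the free alternative ring \cite{P2}. On the other hand, Zel'manov and Shestakov \cite{ZS} proved that the radical is nilpotent in characteristic zero, by way of a classification of prime alternative superalgebras. This classification was extended to all characteristics in \cite{S4}.

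In characteristic $2$ neither argument applies. The reduction to superalgebras in \cite{ZS} needs characteristic zero. The examples of \cite{P1} have no counterpart, because by Slater's theorem a prime alternative algebra of characteristic different from $3$ is associative or a Cayley--Dickson ring \cite[Chapter 9]{ZSSS}. To our knowledge, the question has remained open in this characteristic.

Our purpose here is to answer it. We prove that in characteristic $2$ the radical is \emph{not solvable}. The argument uses the gap between the alternative laws and their linearizations, which in this characteristic only say that the associator is a symmetric function. We exhibit a simple algebra of dimension three which has a symmetric associator and which violates a multilinear identity common to associative algebras and octonions. After tensoring with a commutative algebra in which all squares vanish, it becomes alternative and keeps the same multilinear identities. This last step is modelled on the Grassmann envelope, which was used by Kemer for associative algebras \cite{Ke} and by Shestakov as a source of counterexamples in other varieties \cite{S3}. Comparing with characteristic zero, we then find that the free alternative ring has $2$-torsion. We do not treat the characteristics $p\geq 5$.

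In Section 2, we collect the facts about free alternative algebras and radicals that we need, and we single out a multilinear element of the radical. In Section 3, we define the envelope of an algebra with symmetric associator and we construct the three-dimensional algebra. Section 4 contains the main theorem, together with a lower bound for the derived length of the radical in finite rank. We also show there that the envelope is a verbally prime algebra of a kind that does not exist in characteristic zero. In Section 5, we prove that the $2$-torsion of the free alternative ring is a non-solvable ideal, and we estimate its size.

In what follows, $\Phi$ is a commutative associative ring with unit. Algebras are not assumed to be associative or unital. We write
\[
[x,y]=xy-yx,\qquad x\circ y=xy+yx,\qquad (x,y,z)=(xy)z-x(yz).
\]
The derived series of an algebra $A$ is given by $A^{(0)}=A$ and $A^{(k+1)}=A^{(k)}A^{(k)}$, and $A$ is solvable if $A^{(k)}=0$ for some $k$. Every nilpotent algebra is solvable.

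\section{Free alternative algebras and radicals}

We begin with the standard notions, for which our reference is \cite{ZSSS}. An algebra is {\em alternative} if it satisfies the identities
\[
(x,x,y)=0,\qquad (y,x,x)=0.
\]
It then also satisfies their linearizations
\begin{equation}\label{eq:lin}
(x,y,z)+(y,x,z)=0,\qquad (z,x,y)+(z,y,x)=0.
\end{equation}
We denote by $\Alt_\Phi$ the free alternative $\Phi$-algebra on countably many generators $x_1,x_2,\ldots$ It is the quotient of the free nonassociative algebra by the ideal generated by the left hand sides of these four identities, evaluated at monomials. These generators are homogeneous in each variable and have integer coefficients. Consequently $\Alt_\Phi$ is graded by the degree in each variable, and $\Alt_\Phi=\Phi\ot_\ZZ\Alt_\ZZ$. We write $\Alt_\Phi(n)$ for the component that is multilinear in $x_1,\ldots,x_n$, so that
\begin{equation}\label{eq:base}
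\Alt_\Phi(n)=\Phi\ot_\ZZ\Alt_\ZZ(n).
\end{equation}

Every alternative algebra $A$ has a largest quasiregular ideal, called the {\em radical} (or Zhevlakov radical) of $A$ and denoted by $\Rad A$. Our proofs use the following two theorems about it. The second one is needed for Section 5, but not for the main theorem.

\begin{theorem}\label{th:known}
\begin{enumerate}[(i)]
\item {\rm (Kleinfeld, Zhevlakov; see \cite[Chapter 10]{ZSSS})} For any alternative $\Phi$-algebra $A$, the quotient $A/\Rad A$ is a subdirect product of algebras, each of which is either associative or a Cayley--Dickson algebra over a field.
\item {\rm (Zel'manov, Shestakov \cite{ZS})} The radical of $\Alt_\QQ$ is nilpotent.
\end{enumerate}
\end{theorem}

The first statement gives a well-known way to produce elements of the radical. Consider the multilinear polynomial
\[
r(x_1,\ldots,x_6)=\big([x_1,x_2]\circ[x_3,x_4],\,x_5,\,x_6\big).
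\]

\begin{lemma}\label{le:r}
For any alternative $\Phi$-algebra $A$, all values of $r$ on $A$ lie in $\Rad A$.
\end{lemma}

\begin{proof}
By Theorem \ref{th:known}(i), it is enough to show that $r$ vanishes on associative algebras and on Cayley--Dickson algebras. The first case is clear. A Cayley--Dickson algebra over a field of any characteristic has a linear trace $t$, with $t(xy)=t(yx)$, and a bilinear norm form $n$, such that
\[
u\circ v=t(u)v+t(v)u-n(u,v)1 .
\]
Commutators have trace zero. Hence $[x_1,x_2]\circ[x_3,x_4]$ is a scalar multiple of $1$, and every associator containing it is zero.
\end{proof}

To reach the terms of the derived series, we multiply copies of a polynomial in disjoint sets of variables.

\begin{defi}
For $f\in\Alt_\Phi(d)$, we define $f^{[k]}\in\Alt_\Phi(2^kd)$ by $f^{[0]}=f$ and
\[
f^{[k+1]}=f^{[k]}(x_1,\ldots,x_N)\,f^{[k]}(x_{N+1},\ldots,x_{2N}),\qquad N=2^kd .
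\]
\end{defi}

\begin{remark}\label{re:derived}
If an ideal $I$ of an alternative algebra $A$ contains all values of $f$ on $A$, then $I^{(k)}$ contains all values of $f^{[k]}$ on $A$. This is immediate by induction on $k$.
\end{remark}

The problem is thus to show that none of the elements $r^{[k]}$ is zero. In the next section we construct an algebra on which they can be evaluated.

\section{Assosymmetric algebras and envelopes}

In this section $K$ is a field of characteristic $2$, and tensor products are taken over $K$.

\begin{defi}
An algebra is {\em assosymmetric} (see \cite{Kl}) if the associator $(x,y,z)$ is invariant under all permutations of its arguments.

Let $C$ be the ideal of elements without constant term in the commutative algebra
\[
K[t_1,t_2,\ldots]/(t_1^2,t_2^2,\ldots).
\]
The {\em envelope} of a $K$-algebra $B$ is the algebra $E(B)=B\ot C$, with product $(b\ot c)(b'\ot c')=bb'\ot cc'$.
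\end{defi}

The algebra $C$ has a basis consisting of the square-free monomials of positive degree. Each of these has square zero, and squaring is additive in characteristic $2$. Therefore
\begin{equation}\label{eq:square}
c^2=0\quad\mbox{for all } c\in C .
\end{equation}
On the other hand, two non-zero elements of $C$ that involve disjoint sets of variables have a non-zero product.

\begin{proposition}\label{pr:envelope}
For a $K$-algebra $B$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $B$ is assosymmetric;
\item $E(B)$ is alternative;
\item for every ring homomorphism $\Phi\to K$, every multilinear polynomial over $\Phi$ that is zero in $\Alt_\Phi$ vanishes on $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ul{$(i)\Rightarrow(ii)$}. The alternative laws are linear in $y$, so we may take $x=\sum_i b_i\ot c_i$ and $y=b\ot c$. Then
\[
(x,x,y)=\sum_i (b_i,b_i,b)\ot c_i^2c+\sum_{i<j}\big((b_i,b_j,b)+(b_j,b_i,b)\big)\ot c_ic_jc .
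\]
The first sum is zero by \eqref{eq:square}. In the second sum the two associators are equal, so they cancel in characteristic $2$. The same computation gives $(y,x,x)=0$.

\ul{$(ii)\Rightarrow(iii)$}. Let $f$ be such a polynomial, of degree $n$. It vanishes on the alternative $\Phi$-algebra $E(B)$. For $b_1,\ldots,b_n\in B$ we obtain
\[
0=f(b_1\ot t_1,\ldots,b_n\ot t_n)=f(b_1,\ldots,b_n)\ot t_1\cdots t_n .
\]
Since $t_1\cdots t_n\neq0$, it follows that $f(b_1,\ldots,b_n)=0$.

\ul{$(iii)\Rightarrow(i)$}. The algebra $B$ satisfies the identities \eqref{eq:lin}. In characteristic $2$ they say that the associator is invariant under two transpositions, and these generate all permutations of its arguments.
\end{proof}

\begin{remark}
In the Grassmann envelope of a superalgebra, the even part has a coefficient ring with unit, so it must itself be alternative. In $E(B)$ all coefficients have square zero, as if every element of $B$ were odd. This is consistent only because there are no signs in characteristic $2$, and it allows algebras $B$ that do not appear in the classification of \cite{S4}.
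\end{remark}

We come to the algebra on which all our results depend. From now on we suppose that $K$ contains an element $\omega$ with $\omega^2+\omega+1=0$. Then $\omega^3=1$, and
\begin{equation}\label{eq:omega}
\omega^d+\omega^{-d}=1\quad\mbox{for every non-zero } d\in\ZZ/3\ZZ .
\end{equation}

\begin{defi}
Let $S$ be the $K$-algebra with basis $e_0,e_1,e_2$, indexed by $\ZZ/3\ZZ$, and multiplication
\[
e_ie_i=0,\qquad e_ie_{i+1}=\omega\, e_{i+2},\qquad e_{i+1}e_i=\omega^2 e_{i+2}.
\]
\end{defi}

Equivalently, $e_ie_j=\omega^{j-i}e_k$ whenever $i,j,k$ are distinct. By \eqref{eq:omega}, in that case
\begin{equation}\label{eq:bracket}
[e_i,e_j]=e_i\circ e_j=e_k .
\end{equation}
The {\em shift} $e_i\mapsto e_{i+1}$ is an automorphism of $S$. Moreover, $S$ is graded by the Klein four-group $\{0,g_0,g_1,g_2\}$, where $e_i$ has degree $g_i$ and the component of degree $0$ is zero.

\begin{proposition}\label{pr:S}
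The algebra $S$ has the following properties.
\begin{enumerate}[(i)]
\item It is assosymmetric, but not alternative;
\item it is simple;
\item the polynomial $r$ does not vanish on $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ul{(i)}. It suffices to check the symmetry on basis vectors. If the three indices are equal there is nothing to prove. If $i,j,k$ are distinct, then $(e_ie_j)e_k$ is a multiple of $e_ke_k$ and $e_i(e_je_k)$ is a multiple of $e_ie_i$, so $(e_i,e_j,e_k)=0$.

In the remaining case one index $i$ occurs twice, and the other is $j=i+d$ with $d\neq0$. The third element of $\ZZ/3\ZZ$ is then $k=i-d$, and we have
\[
e_ie_j=\omega^de_k,\qquad e_je_i=\omega^{-d}e_k,\qquad e_ie_k=\omega^{-d}e_j,\qquad e_ke_i=\omega^de_j .
\]
Since signs play no role, we find
\begin{eqnarray*}
(e_i,e_i,e_j)&=&e_i(e_ie_j)\ =\ \omega^d\omega^{-d}e_j\ =\ e_j,\\
(e_j,e_i,e_i)&=&(e_je_i)e_i\ =\ \omega^{-d}\omega^de_j\ =\ e_j,\\
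(e_i,e_j,e_i)&=&(e_ie_j)e_i+e_i(e_je_i)\ =\ (\omega^{2d}+\omega^{-2d})e_j\ \stackrel{\eqref{eq:omega}}{=}\ e_j .
\end{eqnarray*}
Hence $S$ is assosymmetric. The first line shows that it is not alternative.

\ul{(ii)}. For $s=\sum_i\lambda_ie_i$, the formulas above give $s-(e_i,e_i,s)=\lambda_ie_i$. A non-zero ideal therefore contains one basis vector, and by \eqref{eq:bracket} it contains all three.

\ul{(iii)}. Using \eqref{eq:bracket} and part (i), we compute
\[
r(e_1,e_2,e_2,e_0,e_0,e_0)=(e_0\circ e_1,e_0,e_0)=(e_2,e_0,e_0)=e_2 .\qedhere
\]
\end{proof}

\begin{remarks}
The algebra $S$ is defined over $\FF_2$. In the basis $f_k=\sum_i\omega^{ki}e_i$ one finds
\[
f_kf_m=(\omega^{1+k-m}+\omega^{-(1+k-m)})f_{k+m},
\]
so $f_kf_{k+1}=0$, and $f_kf_m=f_{k+m}$ in all other cases. In other words, $S$ arises from the group algebra of $\ZZ/3\ZZ$ by replacing three entries of the multiplication table by zero.

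Cube roots of unity also occur in Shestakov's superalgebra version \cite{S3} of Dorofeev's solvable non-nilpotent alternative ring \cite{Dor}, and in the related superbimodules of \cite{ST}. The essential difference is that $S=SS$.
\end{remarks}

\section{The radical in characteristic two}

Let $K$ and $S$ be as above, and fix a ring homomorphism $\Phi\to K$. By Propositions \ref{pr:envelope} and \ref{pr:S}(i), each element $f\in\Alt_\Phi(n)$ induces a well-defined multilinear map
\[
f_S:S^n\to S,
\]
even though $S$ is not alternative. In particular, $f_S\neq0$ implies $f\neq0$.

\begin{lemma}\label{le:doubling}
If $f\in\Alt_\Phi(d)$ and $f_S\neq0$, then $(f^{[k]})_S\neq0$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Since $f^{[k+1]}=(f^{[k]})^{[1]}$, it is enough to treat $k=1$. By multilinearity, $f_S$ is non-zero on some tuple of basis vectors. This value is homogeneous for the grading of $S$, so it equals $\lambda e_i$ for some $i$ and some $\lambda\neq0$. On the shifted tuple $f_S$ takes the value $\lambda e_{i+1}$. On the concatenation of the two tuples, $f^{[1]}$ takes the value $\lambda^2\omega\, e_{i+2}\neq0$.
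\end{proof}

Our main theorem follows.

\begin{theorem}\label{th:main}
Suppose that $2$ is not invertible in $\Phi$, for instance that $\Phi$ is a field of characteristic $2$.
\begin{enumerate}[(i)]
\item The radical of $\Alt_\Phi$ is not solvable. In particular, it is not nilpotent.
\item If $A$ is the free alternative $\Phi$-algebra of finite rank $n$, then $(\Rad A)^{(k)}\neq0$ whenever $6\cdot2^k\leq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a maximal ideal of $\Phi$ containing $2$, and let $K$ be obtained from its residue field by adjoining $\omega$. By Proposition \ref{pr:S}(iii) and Lemma \ref{le:doubling}, we have $r^{[k]}\neq0$ in $\Alt_\Phi$ for every $k$.

\ul{(i)}. By Lemma \ref{le:r} and Remark \ref{re:derived}, $r^{[k]}\in(\Rad\Alt_\Phi)^{(k)}$. Hence no term of the derived series is zero.

\ul{(ii)}. Evaluate $r^{[k]}$ at the first $6\cdot2^k$ free generators of $A$. The result lies in $(\Rad A)^{(k)}$ for the same reason. It is non-zero because the natural homomorphism $A\to\Alt_\Phi$ sends it to $r^{[k]}$.
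\end{proof}

\begin{remark}
Over a field of characteristic $2$, the theorem holds for the prime radical as well. Indeed, by Slater's theorem $r$ vanishes on every prime alternative algebra of this characteristic, so its values lie in the prime radical, and the proof is unchanged.
\end{remark}

Thus no prime algebra accounts for Theorem \ref{th:main}. There is however a verbally prime one that does. Recall that a {\em $T$-ideal} of $\Alt_K$ is an ideal that is stable under all endomorphisms. An alternative algebra $A$ is {\em verbally prime} if, whenever the product of two $T$-ideals vanishes identically on $A$, one of the factors does. In characteristic zero, $r$ generates a nilpotent $T$-ideal by Theorem \ref{th:known}(ii), so every verbally prime alternative algebra satisfies $r=0$.

It is convenient to use a second product, defined on any $K$-algebra by
\[
x*y=\omega\, xy+\omega^2\, yx .
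\]
In $S$ we have $e_i*e_{i+1}=(\omega^2+\omega^4)e_{i+2}$ and $e_{i+1}*e_i=(\omega^3+\omega^3)e_{i+2}$, that is,
\begin{equation}\label{eq:star}
e_i*e_{i+1}=e_{i+2},\qquad e_i*e_j=0\ \mbox{ if } j\neq i+1 .
\end{equation}

\begin{proposition}
The alternative algebra $E=E(S)$ is verbally prime and not solvable. It satisfies the identity $x^3=0$, but not the identity $r=0$.
\end{proposition}

\begin{proof}
The proof of Proposition \ref{pr:envelope} shows that a multilinear polynomial which vanishes on $E$ also vanishes on $S$. So none of the $r^{[k]}$ vanishes on $E$. Hence $E$ is not solvable and does not satisfy $r=0$.

For $x=\sum_ie_i\ot c_i$, equation \eqref{eq:bracket} gives $x^2=\sum_ie_i\ot c_{i+1}c_{i+2}$. The product $(e_i\ot c_{i+1}c_{i+2})(e_j\ot c_j)$ is zero for $j=i$ because $e_ie_i=0$, and for $j\neq i$ because $c_j^2=0$. Thus $x^3=0$.

Now let $N$ be a non-zero ideal of $E$, and take $x=\sum_je_j\ot c_j\in N$ with $c_i\neq0$. If $t$ is a variable that does not occur in $c_i$, then by \eqref{eq:star}
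\[
x*(e_{i+1}\ot t)=e_{i+2}\ot c_it
\]
is a non-zero element of $N$. Repeating this twice, we see that for each $j$ the ideal $N$ contains an element $e_j\ot c$ with $c\neq0$.

Suppose that the $T$-ideals $I$ and $J$ do not vanish identically on $E$. Their sets of values $I(E)$ and $J(E)$ are non-zero ideals of $E$, stable under all automorphisms. Hence $e_0\ot c\in I(E)$ and $e_1\ot c'\in J(E)$ for some non-zero $c,c'\in C$. Permutations of the variables $t_1,t_2,\ldots$ induce automorphisms of $E$, so we may assume that $c$ and $c'$ involve disjoint sets of variables. Then $\omega\, e_2\ot cc'$ is a non-zero value of an element of $IJ$.
\end{proof}

\begin{exmp}
The decomposition
\[
E_0=Ke_0\ot C,\qquad E_1=(Ke_1+Ke_2)\ot C
\]
is a $\ZZ/2\ZZ$-grading of $E$, and $E_0E_0=0$. So in characteristic $2$ there is a non-solvable graded alternative algebra whose even part has zero multiplication. This should be compared with the positive results of Smirnov \cite{Sm} in other characteristics.
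\end{exmp}

\section{Torsion in the free alternative ring}

In this section we take $\Phi=\ZZ$ and $K=\FF_4$.

\subsection{The $2$-torsion ideal}

The elements of $\Alt_\ZZ$ whose additive order is a power of $2$ form an ideal, which is stable under all endomorphisms. We denote it by $T$.

\begin{theorem}\label{th:torsion}
There is a multilinear element $u\in T$ with $u_S\neq0$. Consequently, the free alternative ring has elements of additive order $2$, and the ideal $T$ is not solvable.
\end{theorem}

\begin{proof}
By Theorem \ref{th:known}(ii), there is a $k$ with $(\Rad\Alt_\QQ)^{(k)}=0$. By Lemma \ref{le:r} and Remark \ref{re:derived}, the element $r^{[k]}\in\Alt_\ZZ$ becomes zero in $\Alt_\QQ=\QQ\ot_\ZZ\Alt_\ZZ$. Hence it has finite additive order, say $2^aq$ with $q$ odd.

Put $u=q\,r^{[k]}\in T$. As $q=1$ in $K$, we have $u_S=(r^{[k]})_S$, which is non-zero by Lemma \ref{le:doubling}. So $u\neq0$, and a suitable multiple of $u$ has order $2$.

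All values of $u$ on $\Alt_\ZZ$ lie in $T$. Therefore $u^{[l]}\in T^{(l)}$ for every $l$, and these elements are non-zero by Lemma \ref{le:doubling}.
\end{proof}

\begin{remark}
The degree of $u$ depends on the derived length of $\Rad\Alt_\QQ$. Our argument does not determine the lowest degree in which $2$-torsion occurs.
\end{remark}

\subsection{The size of the torsion}

To find many independent torsion elements, we construct polynomials that separate tuples of basis vectors of $S$.

\begin{defi}
A tuple $\tau=(\tau_1,\ldots,\tau_n)$ of elements of $\ZZ/3\ZZ$ is {\em admissible} if $n=1$, or if its entries are not all equal and its {\em degree} $g_{\tau_1}+\cdots+g_{\tau_n}$ is non-zero. We write $e_\tau=(e_{\tau_1},\ldots,e_{\tau_n})$. The {\em shifts} of $\tau$ are the three tuples $(\tau_1+j,\ldots,\tau_n+j)$ with $j\in\ZZ/3\ZZ$.
\end{defi}

\begin{lemma}\label{le:separate}
For every admissible tuple $\tau$ of length $n$, there is a multilinear polynomial $h_\tau$ of degree $n$ over $\FF_4$ such that $h_\tau(e_\sigma)\neq0$ if and only if $\sigma$ is a shift of $\tau$.
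\end{lemma}

\begin{proof}
By \eqref{eq:star}, a $*$-product of two basis vectors is zero or a basis vector, and $e_i*e_j=e_k$ holds exactly when $(i,j)=(k+1,k+2)$. By induction on the degree, a multilinear monomial with respect to $*$ takes each value $e_k$ on exactly one tuple of basis vectors, and vanishes on all other such tuples. These three tuples are shifts of one another, because the shift is an automorphism. It is therefore enough to find a multilinear $*$-monomial that does not vanish on $e_\tau$.

We use induction on $n$, the case $n=1$ being trivial. If $a,b,c$ are distinct, then one of $e_a*e_b$ and $e_b*e_a$ equals $e_c$. So it suffices to replace two different entries $a,b$ of $\tau$ by the single entry $c$, in such a way that the new tuple is admissible. Any such replacement preserves the degree, since $g_a+g_b=g_c$.

Choose two different entries $a,b$. If the resulting tuple is not admissible, it is constant and has length at least $2$. Up to order, $\tau$ is then $(a,b,c,\ldots,c)$, with $l\geq1$ entries equal to $c$. The degree of $\tau$ is $(l+1)g_c\neq0$, so $l\geq2$. In this case we instead replace $a$ and one entry $c$ by $b$. The new tuple contains both $b$ and $c$, hence it is admissible.
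\end{proof}

\begin{theorem}
There is an integer $d$ such that, for all $n>d$, the group $\Alt_\ZZ(n)$ contains a direct sum of $3^{n-d-1}$ copies of $\ZZ/2\ZZ$. Equivalently,
\[
\dim\Alt_{\FF_2}(n)-\dim\Alt_\QQ(n)\geq3^{n-d-1}.
\]
\end{theorem}

\begin{proof}
The abelian group $\Alt_\ZZ(n)$ is finitely generated. Let $T_n=T\cap\Alt_\ZZ(n)$. By \eqref{eq:base}, the difference of dimensions in the statement is the number of non-trivial cyclic summands in a decomposition of $T_n$. This number is the $\FF_4$-dimension of $\FF_4\ot_\ZZ T_n$, so it is at least the dimension of the $\FF_4$-span $V_n$ of the maps $f_S$ with $f\in T_n$.

Let $u$ be as in Theorem \ref{th:torsion}, let $d$ be its degree, and put $m=n-d\geq1$. There is a tuple $\sigma$ of length $d$ such that $u_S(e_\sigma)=\lambda e_i$, for some $i$ and some $\lambda\neq0$. Let $R$ be the set of tuples $\rho$ of length $m$ for which $(i,\rho)$ is admissible. Once $\rho_1,\ldots,\rho_{m-1}$ are chosen, at most one value of $\rho_m$ makes the degree of $(i,\rho)$ zero, and at most one makes this tuple constant. Hence $R$ has at least $3^{m-1}$ elements.

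For $\rho\in R$, consider the polynomial
\[
w_\rho=h_{(i,\rho)}\big(u(x_1,\ldots,x_d),x_{d+1},\ldots,x_n\big).
\]
Since $T$ is an ideal, $w_\rho$ is an $\FF_4$-linear combination of elements of $T_n$, so the map it induces on $S$ belongs to $V_n$. For any tuple $\rho'$ of length $m$ we have
\[
w_\rho(e_\sigma,e_{\rho'})=\lambda\, h_{(i,\rho)}(e_i,e_{\rho'}).
\]
By Lemma \ref{le:separate}, this is non-zero exactly when $(i,\rho')$ is a shift of $(i,\rho)$, that is, when $\rho'=\rho$. The maps induced by the $w_\rho$ are therefore linearly independent, and $\dim V_n\geq3^{m-1}$.
\end{proof}

\end{document}
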